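\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cA{\mathcal A}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\wt{\widetilde}
\def\wh{\widehat}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\sect}[1]{\bigskip{\bf\large #1}\medskip}
\newcommand{\punct}[1]{\smallskip{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Periodic operators with gaps of constant length\\
and piecewise Painlev\'e potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small We describe all periodic Schr\"odinger operators on the line, with real
potentials of class $H^{-1}$, whose spectral gaps have one and the same positive
length with finitely many exceptions. This answers a question of Gibbons and
Veselov. Every such potential is isospectral to the sum of a Dirac comb and an
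even analytic function on the period that comes from a closed dressing chain.
If there are no exceptional gaps, this function is a parabola. One exceptional
gap corresponds to an odd solution of the fourth Painlev\'e equation. The
remaining potentials are limits of explicit determinantal expressions. We find
which of them are Dirac combs up to a square integrable term, and evaluate the
norm of this term.}

\sect{1. Formulation of results}

Subsections 1.1--1.2 fix the notation and state the problem, and 1.3--1.6 give
its solution. In 1.7--1.8 we compare the solution with earlier work and draw
some conclusions.

\punct{1.1. Hill operators. Preliminaries.}
Fix $a>0$. Let $\cH$ be the space of real $2a$-periodic distributions of class
$H^{-1}_{\rm loc}$. Thus $q\in\cH$ means $q=\sigma'+m$, where $m\in\R$ and
$\sigma\in L^2_{\rm loc}$ is real, periodic and has mean zero. The norm of $q$
is $\|\sigma\|+|m|$, where $\|\cdot\|$ is the norm of $L^2(-a,a)$. The equation
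$-y''+qy=\lambda y$ is understood as the system
\begin{equation}
\begin{pmatrix}y\\ y^{[1]}\end{pmatrix}'
=U\begin{pmatrix}y\\ y^{[1]}\end{pmatrix},\qquad
U=\begin{pmatrix}\sigma&1\\ m-\sigma^2-\lambda&-\sigma\end{pmatrix}
\tag{1.1}
\end{equation}
for $y$ and its quasi-derivative $y^{[1]}=y'-\sigma y$. We call $\lambda$ the
{\it energy} of the solution $y$. For solutions $y$, $z$ of different energies
$\lambda_y$, $\lambda_z$, put
\begin{equation}
W(y,z)=yz^{[1]}-y^{[1]}z,\qquad
\langle y,z\rangle=\frac{W(y,z)}{\lambda_y-\lambda_z}.
\tag{1.2}
\end{equation}
The function $\langle y,z\rangle$ is symmetric in $y$, $z$, and
$\langle y,z\rangle'=yz$.

Denote by
$$\delta_a=\sum_{k\in\Z}\delta\bigl(x-(2k+1)a\bigr)$$
the Dirac comb. In the expression $q=u+h\delta_a$, the function $u$ is given on
$[-a,a]$ and extended periodically. For such $q$, solutions are continuous and
are glued at the points of the comb by the rule $y'(x+0)-y'(x-0)=hy(x)$.

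The Floquet and Sturm theories hold in $\cH$ in their usual form, see
\cite{SS}, \cite{HM}, \cite{KM}, \cite{Kor}. We need the following facts. Let
$\Delta(\lambda)$ be half the trace of the monodromy matrix. The zeros of
$\Delta^2-1$, counted with multiplicity, are
$$\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dots,$$
and
\begin{equation}
\Delta(\lambda_0)=1,\qquad \Delta(\lambda_n^\pm)=(-1)^n,\qquad
(\lambda_n^\pm)^{1/2}=\frac{\pi n}{2a}+o(1).
\tag{1.3}
\end{equation}
The spectrum is the ray $[\lambda_0,\infty)$ with the {\it gaps}
$(\lambda_n^-,\lambda_n^+)$ removed. Their lengths are
$\gamma_n=\lambda_n^+-\lambda_n^-$. A positive periodic solution exists exactly
at the energy $\lambda_0$.

Put
$$\cO_n=\bigl\{(\tau,\rho):\ \lambda_n^-\le\tau\le\lambda_n^+,\
\rho+\rho^{-1}=2\Delta(\tau)\bigr\}.$$
This is a circle if $\gamma_n>0$, and a point otherwise. For
$(\tau,\rho)\in\cO_n$ there is a nonzero real solution of energy $\tau$ with
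{\it multiplier} $\rho$, that is, $y(x+2a)=\rho y(x)$. It has exactly $n$ zeros
in each interval $[x_0,x_0+2a)$. The Dirichlet eigenvalues $\mu_1<\mu_2<\dots$
on $[-a,a]$ satisfy $\lambda_n^-\le\mu_n\le\lambda_n^+$, and the $n$-th
eigenfunction has some multiplier $\rho_n$. The sequence of points
$(\mu_n,\rho_n)\in\cO_n$ is the {\it divisor} of $q$.

If $q$ is even, then $\mu_n$ is one end of the $n$-th gap (see 2.2). Denote the
other end by $\nu_n$. The number
$$g_n=\nu_n-\mu_n=\pm\gamma_n$$
is the {\it signed length} of the gap.

\punct{1.2. The problem.}
Let $\omega>0$. Gibbons and Veselov \cite{GV} found that all gaps of the
{\it harmonic Kronig--Penney potentials}
\begin{equation}
q=\omega^2x^2\pm2\omega a\,\delta_a
\tag{1.4}
\end{equation}
have length exactly $2\omega$ (they normalize $\omega=1$). In
\cite[Section~7]{GV} they ask how rare singular periodic operators with gaps of
constant length are. They also ask for a description of all such operators,
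under suitable analytic assumptions, as a generalization of finite-gap theory.

In finite-gap theory the gaps have length zero with finitely many exceptions. We
allow the same freedom, and say that $q$ {\it has constant gaps} if
$$\gamma_n=2\omega>0\qquad\text{for all sufficiently large }n.$$
Our only analytic assumption is $q\in\cH$.

\punct{1.3. Even potentials.}
In this subsection $\omega$ is an arbitrary real number.

\smallskip

{\sc Theorem 1.} {\it For an even $q\in\cH$ the following conditions are
equivalent.}

a) {\it $g_n=2\omega$ for all $n$ outside some finite set $J$.}

b) {\it $q=u+2\omega a\,\delta_a$, where $u$ is real analytic on $[-a,a]$ and,
for some finite set $J$ and some constant $E$,
\begin{equation}
u=\omega^2x^2+E+2\sum_{j\in J}\phi_j\chi_j .
\tag{1.5}
\end{equation}
Here $\phi_j\not\equiv0$ and $\chi_j$ are real functions, both even or both odd,
and
\begin{equation}
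\begin{gathered}
-\phi_j''+u\phi_j=\mu_j\phi_j,\qquad \phi_j(\pm a)=0,\\
-\chi_j''+u\chi_j=(\mu_j+2\omega)\chi_j .
\end{gathered}
\tag{1.6}
\end{equation}

If {\rm a)} holds, then {\rm b)} holds with the same $J$ and with}
\begin{equation}
E=\lambda_0-\omega+\sum_{j\in J}(g_j-2\omega).
\tag{1.7}
\end{equation}

So the presence of a single $\delta$-function on the period, its strength, and
the analyticity of the rest of the potential are all forced by the signed
lengths. For $J=\varnothing$ we get (1.4) up to an additive constant.

\smallskip

{\sc Corollary 1.} {\it Let $N$ be the number of elements of $J$ in {\rm b)}.
Then $u=f_1^2-f_1'+\epsilon_1$, where $f_1,\dots,f_{2N+1}$ are meromorphic near
$[-a,a]$ and, for some constants $\epsilon_i$, solve the closed dressing chain}
\begin{equation}
\begin{gathered}
f_i'+f_{i+1}'=f_{i+1}^2-f_i^2+\epsilon_{i+1}-\epsilon_i,\qquad 1\le i\le 2N+1,\\
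f_{2N+2}=f_1,\qquad \epsilon_{2N+2}=\epsilon_1+2\omega .
\end{gathered}
\tag{1.8}
\end{equation}

\punct{1.4. One exceptional gap.}
A rescaling of $x$ reduces any $\omega>0$ to $\omega=1$. We write the fourth
Painlev\'e equation, with real parameters $\alpha$, $\beta$, as
\begin{equation}
2ww''=(w')^2+3w^4+8xw^3+4(x^2-\alpha)w^2+2\beta .
\tag{1.9}
\end{equation}

{\sc Theorem 2.} {\it The following conditions on $q\in\cH$ are equivalent.}

a) {\it $q$ is even, $\lambda_0=0$, and $g_k=2$ for all $k$ with exactly one
exception $k=n$.}

b) {\it There is a real odd solution $w\not\equiv0$ of {\rm(1.9)}, analytic on
$[-a,a]$, such that $w(a)=0$ and}
\begin{equation}
q=(x+w)^2-w'-1+2a\,\delta_a .
\tag{1.10}
\end{equation}

{\it In this case $\alpha$ is the midpoint of the exceptional gap, and}
\begin{equation}
g_n=2-w'(a),\qquad \beta=-\tfrac12(g_n-2)^2 .
\tag{1.11}
\end{equation}

{\sc Example.} The function $w=-2x/3+4x/(2x^2+3)$ solves (1.9) with $\alpha=2$,
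$\beta=-2/9$. It vanishes at $a=\sqrt{3/2}$, and $w'(a)=-2/3$. Hence the
potential
$$q=\frac{x^2}9+1+\frac{8(2x^2-3)}{(2x^2+3)^2}+\sqrt6\,\delta_a$$
has the gap $(2/3,\,10/3)$, and all its other gaps have length 2.

\punct{1.5. All potentials with constant gaps.}
For $q\in\cH$ define the vectors
$$
\zeta_n=\Bigl(\frac{\lambda_n^-+\lambda_n^+}2-\mu_n,\ \
{\rm sign}(\log|\rho_n|)\sqrt{(\lambda_n^+-\mu_n)(\mu_n-\lambda_n^-)}\Bigr)\in\R^2 .
$$
This formula identifies $\cO_n$ with the circle $|\zeta_n|=\gamma_n/2$. We use
the following known result.

\smallskip

{\sc Korotyaev's theorem} \cite{Kor}. {\it The map
$q\mapsto(\lambda_0;\zeta_1,\zeta_2,\dots)$ is a homeomorphism of $\cH$ onto the
product of $\R$ and the Hilbert space of sequences with
$\sum n^{-2}|\zeta_n|^2<\infty$.}

\smallskip

Fix $\lambda_0\in\R$, $\omega>0$, and any numbers $\gamma_n\ge0$ such that
$\gamma_n=2\omega$ for large $n$. Let $\cT$ be the set of all $q\in\cH$ with
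this bottom of the spectrum and these gap lengths.

\smallskip

{\sc Theorem 3.} a) {\it The set $\cT$ contains exactly one potential $q_*$ with
$\mu_n=\lambda_n^-$ for all $n$. It is even and equals
$u_*+2\omega a\,\delta_a$, where $u_*$ satisfies {\rm(1.5)--(1.7)} with
$g_n=\gamma_n$ and $J=\{n:\gamma_n\ne2\omega\}$.}

b) {\it Take the circles $\cO_n$ and the real Dirichlet eigenfunctions $\phi_n$
of $q_*$. Choose any points $(\tau_n,\rho_n)\in\cO_n$. Let $\psi_n\not\equiv0$
be a real solution for $q_*$ with energy $\tau_n$ and multiplier $\rho_n^{-1}$.
Put $I_M=\{n\le M:\tau_n\ne\lambda_n^-\}$ and
\begin{equation}
\Theta_M=\det\Bigl[\frac{W(\phi_i,\psi_j)}{\lambda_i^--\tau_j}\Bigr]_{i,j\in I_M},
\qquad q_M=q_*-2\bigl(\log|\Theta_M|\bigr)''.
\tag{1.12}
\end{equation}
Then $\Theta_M$ has no real zeros. As $M\to\infty$, the potentials $q_M$
converge in $\cH$ to a potential $q\in\cT$. It has the same spectrum as $q_*$,
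and its divisor is $(\tau_n,\rho_n)$. Each element of $\cT$ arises from exactly
one choice of the points.}

\smallskip

Suppose that all gaps, without exception, have length $2\omega$. Then
$u_*=\omega^2x^2+\lambda_0-\omega$, so $\phi_i$ and $\psi_j$ are piecewise
parabolic cylinder functions. In this case (1.12) is a complete list of
solutions of the problem in terms of classical functions.

\punct{1.6. One $\delta$-function on the period.}
Now we select the potentials of Kronig--Penney type.

\smallskip

{\sc Theorem 4.} {\it A potential $q\in\cT$ has the form $u+h\delta_a$ with
$u\in L^2(-a,a)$ and $h\ge0$ if and only if
$\sum_n(\mu_n-\lambda_n^-)<\infty$. In this case $h=2\omega a$, the differences
$q_M-q$ tend to zero in $L^2(-a,a)$, the functions $u$ and $u_*$ have the same
mean, and}
\begin{equation}
\|u\|^2=\|u_*\|^2+8\omega a\sum_{n=1}^\infty(\mu_n-\lambda_n^-).
\tag{1.13}
\end{equation}

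{\sc Remark.} Theorems 3 and 4 have mirror versions, with the same proofs, in
which the upper ends of the gaps replace the lower ones. There $q_*$ has
$g_n=-\gamma_n$, and Theorem 1 is applied with $-\omega$. The mirror version of
Theorem 4 concerns $h\le0$. It gives $h=-2\omega a$, and the terms of the sum
are $\lambda_n^+-\mu_n$.

\smallskip

{\sc Corollary 2.} {\it Let $q=u+h\delta_a$ have constant gaps, where
$u\in L^2(-a,a)$ and $h\in\R$. Then $h=\pm2\omega a$.}

a) {\it If $u$ is even, then it is analytic and satisfies {\rm(1.5)--(1.6)} with
$\pm\omega$ in place of $\omega$.}

b) {\it If all gaps have length $2\omega$, and $\bar u$ is the mean of $u$, then
$$\|u-\bar u\|^2\ge\tfrac8{45}\,\omega^4a^5 .$$
Equality holds exactly for the potentials {\rm(1.4)}, up to an additive
constant.}

\punct{1.7. Discussion: finite-gap theory and other earlier work.}
Borg \cite{Bor} proved that a potential without open gaps is constant.
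Hochstadt \cite{Hoc1} proved that finitely many open gaps force smoothness, and
that one open gap forces an elliptic function. Finite-gap potentials solve the
stationary equations of the KdV hierarchy, see \cite{Nov}, \cite{DMN}. For
$\omega=0$ the functions $\chi_j$ are multiples of $\phi_j$, and (1.5) is the
familiar expression of an even finite-gap potential through squares of
eigenfunctions. When $\omega\ne0$, the constant is replaced by a parabola and
the elliptic function by a solution of (1.9).

The differential equations above are not new. The chain (1.8), its ladder
operators and its relation to (1.9) are due to Veselov and Shabat \cite{VS} and
Adler \cite{Adl}; see also \cite{NY}. Nonautonomous deformations of the Garnier
system, of the kind (1.5)--(1.6), were related to the dressing chain by Adler
and Sokolov \cite{AS}. What we add is the boundary problem for these equations
and its equivalence with the condition on the gaps. The implication
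b)$\Rightarrow$a) of Theorem 1 extends the argument of \cite{GV}, which rests on
the recurrence relations for parabolic cylinder functions. The converse
implication adapts the Liouville-type argument with which Hochstadt \cite{Hoc2}
compared two problems whose spectra differ in finitely many points. We compare
an operator with its own shift in energy.

Signed gap lengths were used as coordinates on even $L^2$ potentials by Garnett
and Trubowitz \cite{GT}. The fact that $\cT$ is a product of circles is already
contained in Korotyaev's theorem, which does not say what the potentials are.
Formulas of type (1.12) for regular potentials go back to Finkel, Isaacson and
Trubowitz \cite{FIT}; see also \cite{GST}. We prove the version with a comb,
since the comb produces the extra term in (1.13).

\punct{1.8. Discussion: how rare constant gaps are.}
Fix $a$, $\omega$, $\lambda_0$. The potentials with all gaps of length $2\omega$
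form a single compact isospectral torus, that of (1.4). This torus contains only
countably many even potentials $u+h\delta_a$ with $u\in L^2$. By Theorem 4, they
are obtained from (1.4) by moving finitely many $\mu_n$ to the opposite ends of
their gaps. Allowing $N$ given gaps to be exceptional produces an $N$-parameter
family of tori.

If $\lambda_0$ and the exceptional set are arbitrary, the union of these tori is
a countable union of compact sets, so it is meagre in $\cH$. It is nevertheless
dense, for each fixed $\omega$. Indeed, replace $\zeta_n$ by $(\omega,0)$ for
$n>M$, let $M\to\infty$, and apply Korotyaev's theorem.

\punct{1.9. Structure of the paper.}
Section 2 proves Theorem 1 and Corollary 1, and Section 3 proves Theorem 2.
These two sections do not use Korotyaev's theorem. Theorems 3, 4 and Corollary 2
are proved in Section 4.

\sect{2. The ladder operator}

In this section $q$ is even, so $\sigma$ is odd. A tilde denotes the
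substitution $\lambda\mapsto\lambda-2\omega$, and $e_j=\mu_j+2\omega$. Let
$y_1$, $y_2$ be the solutions with $(y,y^{[1]})=(1,0)$ and $(0,1)$ at $x=0$.
Then $y_1$ is even and $y_2$ is odd. Let $z_1$, $z_2$ be the solutions with the
same data at $x=a$.

\punct{2.1. Asymptotics of solutions.}
The next estimate is standard. We include the proof because we need it in the
whole complex plane. Put $\lambda=k^2$ and
$$\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

{\sc Lemma.} {\it Let $Z(x)$ be the fundamental matrix for the vector
$(y,\,y^{[1]}/k)$, normalized at $x_0=0$ or at $x_0=a$. As $|k|\to\infty$,
uniformly in $x\in[0,a]$,}
$$Z(x)=e^{k(x-x_0)\Omega}+o\bigl(e^{|\Im k|\,|x-x_0|}\bigr).$$

{\sc Proof.} Let $x_0=0$; the other case is the same. By (1.1),
$Z'=(k\Omega+V)Z$, where $V-\sigma S$ is $O(1/k)$ in $L^1$. The remainder
$X=Z-e^{kx\Omega}$ satisfies
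$$X(x)=\int_0^xe^{k(x-t)\Omega}V(t)\bigl(e^{kt\Omega}+X(t)\bigr)\,dt .$$
Since $S\Omega=-\Omega S$, the main part of the inhomogeneous term is
$\int_0^x\sigma(t)e^{k(x-2t)\Omega}S\,dt$. This is $o(e^{|\Im k|x})$ uniformly
in $x$: integrate by parts for smooth $\sigma$, and approximate a general
$\sigma$ in $L^1$. Now apply Gronwall's inequality to $e^{-|\Im k|x}X(x)$.
\hfill$\square$

\punct{2.2. The half-period.}
Define entire functions of $\lambda$ by
$$c=y_1(a),\qquad c_1=y_1^{[1]}(a),\qquad s=y_2(a),\qquad s_1=y_2^{[1]}(a).$$
They have order $1/2$ by 2.1, and $cs_1-c_1s=1$. By parity, the monodromy matrix
from $-a$ to $a$ is
$$\begin{pmatrix}c&s\\c_1&s_1\end{pmatrix}
\begin{pmatrix}c&-s\\-c_1&s_1\end{pmatrix}^{-1}
=\begin{pmatrix}cs_1+c_1s&2cs\\2c_1s_1&cs_1+c_1s\end{pmatrix}.$$
Therefore $\Delta-1=2c_1s$ and $\Delta+1=2cs_1$. The Dirichlet eigenvalues are
the zeros of $cs$, and these zeros are simple. Comparing with (1.3), we obtain
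the zeros of all four functions:
\begin{equation}
\begin{aligned}
s&:\ \mu_n\ (n\text{ even}),&\qquad c_1&:\ \lambda_0\text{ and }\nu_n\ (n\text{ even}),\\
c&:\ \mu_n\ (n\text{ odd}),&\qquad s_1&:\ \nu_n\ (n\text{ odd}).
\end{aligned}
\tag{2.1}
\end{equation}
All of them are simple.

\punct{2.3. A differential identity.}
Let $u$ be integrable on a segment. Let $\phi_j$, $\chi_j$, where $j\in J$, be
solutions for $u$ of energies $\mu_j$, $e_j$. For a solution $y$ of energy
$\lambda\notin\{e_j\}$, put
\begin{equation}
Ty=y'+\omega xy-\sum_{j\in J}\phi_j\langle\chi_j,y\rangle .
\tag{2.2}
\end{equation}

{\sc Lemma.} {\it The function $Ty$ is a solution of energy $\lambda-2\omega$
for all such $y$ if and only if {\rm(1.5)} holds almost everywhere with some
constant $E$.}

\smallskip

{\sc Proof.} Almost everywhere,
\begin{equation}
(Ty)'=\Bigl(u-\lambda+\omega-\sum\phi_j\chi_j\Bigr)y+\omega xy'
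-\sum\phi_j'\langle\chi_j,y\rangle .
\tag{2.3}
\end{equation}
If $Ty$ is a solution, then $(Ty)'$ is absolutely continuous, and hence so is
$uy$. Near any point we can choose $y$ without zeros. Thus each of the two
conditions implies that $u$ is absolutely continuous, after a change on a null
set. Differentiating again, we get
\begin{multline*}
(Ty)''-(u-\lambda+2\omega)Ty=
\Bigl(u'-2\omega^2x-\sum(\phi_j\chi_j)'\Bigr)y\\
-\sum\bigl(\phi_j\chi_jy'+\phi_j'\chi_jy\bigr)
+\sum(e_j-\lambda)\,\phi_j\langle\chi_j,y\rangle .
\end{multline*}
Here $(e_j-\lambda)\langle\chi_j,y\rangle=\chi_jy'-\chi_j'y$. So the right-hand
side equals
$$\Bigl(u-\omega^2x^2-2\sum\phi_j\chi_j\Bigr)'\,y ,$$
and the lemma follows. \hfill$\square$

\punct{2.4. From the equations to the gaps.}
Assume condition b) of Theorem 1. Since $\phi_j$ and $\chi_j$ have the same
parity, the operator (2.2) reverses parity. By 2.3,
\begin{equation}
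Ty_1=R_1\wt y_2,\qquad Ty_2=R_2\wt y_1 ,
\tag{2.4}
\end{equation}
where $R_1=(Ty_1)'(0)$ and $R_2=(Ty_2)(0)$. From (2.2) and (2.3),
\begin{equation}
\begin{aligned}
R_1&=-\lambda+u(0)+\omega-\sum\phi_j(0)\chi_j(0)
-\sum\frac{\phi_j'(0)\chi_j'(0)}{\lambda-e_j},\\
R_2&=1+\sum\frac{\phi_j(0)\chi_j(0)}{\lambda-e_j}.
\end{aligned}
\tag{2.5}
\end{equation}
The odd periodic function $\sigma$ jumps by $2\omega a$ at $a$, so
$\sigma(a-0)=-\omega a$. Since $\phi_j(a)=0$, we have $(Ty)(a)=y^{[1]}(a)$.
Putting $x=a$ in (2.4), we obtain
\begin{equation}
c_1(\lambda)=R_1(\lambda)\,s(\lambda-2\omega),\qquad
s_1(\lambda)=R_2(\lambda)\,c(\lambda-2\omega).
\tag{2.6}
\end{equation}
The functions $R_1$, $R_2$ are rational and nonzero. So, by (2.1), every
sufficiently large $\nu_n$ equals $\mu_l+2\omega$ for some $l$. The asymptotics
(1.3) give $l=n$ for large $n$. This proves a).

\punct{2.5. From the gaps to functional equations.}
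In 2.5--2.7 we assume condition a) and nothing else about the even potential
$q\in\cH$. Define
\begin{equation}
R_1=(\lambda_0-\lambda)\prod_{j\in J,\ j\text{ even}}\frac{\lambda-\nu_j}{\lambda-e_j},
\qquad
R_2=\prod_{j\in J,\ j\text{ odd}}\frac{\lambda-\nu_j}{\lambda-e_j}.
\tag{2.7}
\end{equation}
We claim that (2.6) holds with these factors. By (2.1), the two sides of each
equality are entire functions of order $1/2$ with the same zeros. By Hadamard's
theorem their ratio is constant. By 2.1 the ratio tends to 1 as
$\lambda\to-\infty$.

Now we {\it define} a linear map $T$, from solutions of energy $\lambda$ to
solutions of energy $\lambda-2\omega$, by the formulas (2.4). We shall show that
it has the form (2.2). We have $z_1=s_1y_1-c_1y_2$ and $z_2=cy_2-sy_1$. Hence
(2.6) gives
\begin{equation}
Tz_1=R_1R_2\,(\wt c\,\wt y_2-\wt s\,\wt y_1)=R_1R_2\,\wt z_2 .
\tag{2.8}
\end{equation}
Thus we control $T$ at both ends of $[0,a]$.

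\punct{2.6. Rationality.}
For $x\in[0,a]$, let $G(x,\lambda)$ be the matrix that takes the vector
$(y,y^{[1]})$ at the point $x$ to the vector $(Ty,(Ty)^{[1]})$ at the same
point. By (2.4),
\begin{equation}
G=\wt Y\begin{pmatrix}0&R_2\\R_1&0\end{pmatrix}Y^{-1},\qquad
Y=\begin{pmatrix}y_1&y_2\\y_1^{[1]}&y_2^{[1]}\end{pmatrix},\qquad \det Y=1.
\tag{2.9}
\end{equation}
So $G$ is meromorphic in $\lambda$. Its only possible poles are simple ones at
the distinct points $e_j$, $j\in J$.

Let $d_j$ be the residue at $e_j$ of $R_1$ for even $j$, and of $R_2$ for odd
$j$. Put
\begin{align*}
\phi_j&=y_2(\cdot,\mu_j),&\chi_j&=-d_j\,y_2(\cdot,e_j)&&\text{for even }j,\\
\phi_j&=y_1(\cdot,\mu_j),&\chi_j&=d_j\,y_1(\cdot,e_j)&&\text{for odd }j.
\end{align*}
The functions $\phi_j$, $\chi_j$ are real and have the same parity. By (2.1),
$\phi_j(\pm a)=0$. By (2.9), the residue of the first row of $G$ at $e_j$ is
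$\phi_j\cdot(-\chi_j^{[1]},\,\chi_j)$.

\smallskip

{\sc Lemma.} {\it There are functions $A(x)$, $D(x)$ on $[0,a]$ such that}
\begin{equation}
\begin{gathered}
G_{11}=A-\sum\frac{\phi_j\chi_j^{[1]}}{\lambda-e_j},\qquad
G_{12}=1+\sum\frac{\phi_j\chi_j}{\lambda-e_j},\\
G_{22}=D+O(1/\lambda),\qquad \lambda\to\infty .
\end{gathered}
\tag{2.10}
\end{equation}

{\sc Proof.} We compute $G$ in the basis $y_2$, $z_1$, whose Wronskian is
$-s_1$. By (2.4) and (2.8),
$$
G=\frac{R_2}{s_1}
\begin{pmatrix}\wt y_1&R_1\wt z_2\\ \wt y_1^{[1]}&R_1\wt z_2^{[1]}\end{pmatrix}
\begin{pmatrix}-z_1^{[1]}&z_1\\ y_2^{[1]}&-y_2\end{pmatrix}.
$$
Apply 2.1, noting that $(k^2-2\omega)^{1/2}=k+O(1/k)$ and $R_1\sim-k^2$. The
leading terms of the two matrices are
$$
\begin{pmatrix}\cos kx&k\sin k(a-x)\\-k\sin kx&-k^2\cos k(a-x)\end{pmatrix},
\qquad
\begin{pmatrix}-k\sin k(a-x)&\cos k(a-x)\\ \cos kx&-k^{-1}\sin kx\end{pmatrix}.
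$$
Their product is
$\cos ka\cdot\bigl(\begin{smallmatrix}0&1\\-k^2&0\end{smallmatrix}\bigr)$.

Every term of the exact product contains one solution normalized at $0$ and one
normalized at $a$. So the exponential factor in all the errors is
$e^{|\Im k|x}e^{|\Im k|(a-x)}=e^{|\Im k|a}$. On the circles $|k|=\pi l/a$, where
$l=1,2,\dots$, we have $|\cos ka|\ge{\rm const}\cdot e^{|\Im k|a}$, and hence
$s_1\sim\cos ka$. Therefore, on these circles,
$$G_{11}=o(k),\qquad G_{12}=1+o(1),\qquad G_{22}=o(k).$$
Subtract the principal parts at the points $e_j$. The remaining entire functions
of $\lambda=k^2$ are constant by Cauchy's estimates, and for $G_{12}$ the
constant is 1. \hfill$\square$

\punct{2.7. Recovery of the potential.}
By (2.9), $G'=\wt UG-GU$. The matrix $\wt U-U$ has the single nonzero entry
$2\omega$, in position $(2,1)$. Taking the trace and the entry $(1,2)$, we get
$$(G_{11}+G_{22})'=2\omega G_{12},\qquad
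G_{12}'=2\sigma G_{12}+G_{22}-G_{11}.$$
Average these identities over a fixed circle $|\lambda|={\rm const}$ that
surrounds all $e_j$. The averages of $G_{11}$, $G_{12}$, $G_{22}$ are $A$, $1$,
$D$. Hence $A$ and $D$ are absolutely continuous, and
$$(A+D)'=2\omega,\qquad 2\sigma=A-D\qquad\text{almost everywhere}.$$
The matrix $G(0,\lambda)$ has zero diagonal, so $A(0)=D(0)=0$. By (2.8),
$G_{11}(a,\lambda)=(Tz_1)(a)=0$, so $A(a)=0$. Consequently, on $[0,a]$,
\begin{equation}
\sigma=A-\omega x,\qquad \sigma(+0)=0,\qquad \sigma(a-0)=-\omega a .
\tag{2.11}
\end{equation}
Since $\sigma$ is odd and periodic, it is absolutely continuous on $(-a,a)$ and
jumps by $2\omega a$ at $a$. In other words, $q=u+2\omega a\,\delta_a$ with an
even $u\in L^1(-a,a)$.

Substitute (2.10) and (2.11) into $Ty=G_{11}y+G_{12}y^{[1]}$. The result is
exactly (2.2). The map $T$ takes solutions to solutions by its definition, so
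2.3 gives (1.5) on $[0,a]$. By parity, (1.5) holds on $[-a,a]$. Now
(1.5)--(1.6) is a polynomial system of differential equations for $\phi_j$,
$\chi_j$, solved for the second derivatives. Hence these functions, and $u$, are
analytic on the closed segment.

Finally, (2.5) now applies to the functions (2.7). As $\lambda\to\infty$, it
gives
$$R_1R_2+\lambda\to u(0)+\omega-2\sum\phi_j(0)\chi_j(0)=E+\omega .$$
By (2.7), the same limit is $\lambda_0+\sum(\nu_j-e_j)$. This is (1.7), and
Theorem 1 is proved.

\punct{2.8. The dressing chain.}
We derive Corollary 1 by the factorization argument of \cite{VS}. Let
$\partial=d/dx$ and $L=-\partial^2+u$. We work in a simply connected complex
neighborhood of $[-a,a]$ in which $u$, $\phi_j$, $\chi_j$ are holomorphic. By
(2.2),
$$\prod_{j\in J}(\lambda-e_j)\cdot Ty=\sum_{i=0}^N\lambda^i\,(a_iy'+b_iy),
\qquad a_N=1,$$
with holomorphic $a_i(x)$, $b_i(x)$. The operator
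$\cA=\sum(a_i\partial+b_i)L^i$ has order $2N+1$ and leading coefficient
$(-1)^N$. The differential operator $(L+2\omega)\cA-\cA L$ annihilates the
solutions of infinitely many energies, so it is zero.

Hence $L$ preserves $\ker\cA$ and has an eigenvector $y$ there. Let $\epsilon_1$
be its eigenvalue, and put $f_1=-y'/y$. Then
$$L=(-\partial+f_1)(\partial+f_1)+\epsilon_1,\qquad \cA=\cA_1(\partial+f_1).$$
The operator $L_1=(\partial+f_1)(-\partial+f_1)+\epsilon_1$ satisfies
$(L+2\omega)\cA_1=\cA_1L_1$. The space $\ker\cA_1=(\partial+f_1)\ker\cA$
consists of meromorphic functions, so we can repeat the step.

After $2N+1$ steps the operator $\cA_{2N+1}$ is a nonzero constant, and
therefore $L_{2N+1}=L+2\omega$. The potential of $L_i$ equals both
$f_i^2+f_i'+\epsilon_i$ and $f_{i+1}^2-f_{i+1}'+\epsilon_{i+1}$. This is (1.8).

\sect{3. The fourth Painlev\'e equation}

In this section $\omega=1$.

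\punct{3.1. A system for products.}
Let $u=f^2-f'$ and $e=\mu+2$. Consider the linear equations
\begin{equation}
\begin{aligned}
\phi'&=-f\phi+\xi,&\qquad \xi'&=f\xi-\mu\phi,\\
\chi'&=-f\chi+e\eta,&\qquad \eta'&=f\eta-\chi .
\end{aligned}
\tag{3.1}
\end{equation}
They imply that $\phi$, $\chi$ are solutions for $u$ of energies $\mu$, $e$. If
$e\ne0$, every such pair $\phi$, $\chi$ extends to a solution of (3.1). The
products
$$w=\phi\eta,\qquad p=\phi\chi,\qquad r=\xi\eta,\qquad v=\xi\chi$$
satisfy $wv=pr$ and the linear system
\begin{equation}
\begin{aligned}
w'&=r-p,&\qquad p'&=-2fp+v+ew,\\
v'&=er-\mu p,&\qquad r'&=2fr-v-\mu w .
\end{aligned}
\tag{3.2}
\end{equation}

{\sc Lemma.} {\it Let $\kappa$ be a constant. Let analytic functions
$w\not\equiv0$, $f$, $p$, $r$, $v$ be related by
\begin{equation}
f=x+w,\qquad r-p=w',\qquad r+p=w^2+2xw+\kappa,\qquad wv=pr .
\tag{3.3}
\end{equation}
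Then {\rm(3.2)} is equivalent to {\rm(1.9)} with}
\begin{equation}
\alpha=\mu+1-\kappa/2,\qquad \beta=-\kappa^2/2 .
\tag{3.4}
\end{equation}

{\sc Proof.} The sum of the equations for $p$ and $r$ is $(r+p)'=2fw'+2w$. It
follows from (3.3). Their difference is
$$w''=2f(r+p)-2v-2(\mu+1)w .$$
Multiply this by $2w$ and use $4wv=(r+p)^2-(w')^2$. We get
$$2ww''=(w')^2+(w^2+2xw+\kappa)(3w^2+2xw-\kappa)-4(\mu+1)w^2 .$$
This is (1.9) with the parameters (3.4). The equation for $v$ follows from the
other three by differentiating $wv=pr$. \hfill$\square$

\punct{3.2. From the potential to the transcendent.}
Assume condition a) of Theorem 2. By Theorem 1,
\begin{equation}
u=x^2-1-\kappa+2\phi\chi,\qquad\text{where }\kappa=2-g_n\ne0 .
\tag{3.5}
\end{equation}
Here $\phi$, $\chi$ have energies $\mu=\mu_n>0$ and $e=\mu+2$.

Since $c_1(0)=0$, the solution $y=y_1(\cdot,0)$ is the positive periodic one.
Put $f=-y'/y$ and $w=f-x$ on $[-a,a]$. These functions are odd and analytic, and
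$u=f^2-f'$. This is (1.10). The condition $y^{[1]}(a)=0$ means $w(a)=0$.

Define $\xi$, $\eta$ by (3.1), so that $\langle\chi,y\rangle=-\eta y$. By (2.4)
and (2.7), $Ty=0$. By (2.2) this says that $w=\phi\eta$. Thus (3.2) holds.
Comparing (3.5) with $u=f^2-f'$, we get $2p+w'=w^2+2xw+\kappa$, so (3.3) holds
too. At $x=a$ we have $w=p=0$. Hence $w'(a)=\kappa$, and in particular
$w\not\equiv0$. The lemma now gives (1.9) and (1.11), with
$\alpha=\mu_n+g_n/2$.

\punct{3.3. From the transcendent to the potential.}
Assume condition b) of Theorem 2, and put $\kappa=w'(a)$. Equation (1.9) gives
$\beta=-\kappa^2/2$, and $w'=\pm\kappa$ at every zero of $w$.

Suppose that $\kappa=0$. Then the odd function $w$ vanishes at $0$ to some order
$l\ge3$. The expression $2ww''-(w')^2$ vanishes there to the exact order $2l-2$,
because $2l(l-1)\ne l^2$. The other terms of (1.9) are $O(x^{2l})$. This is
impossible, so $\kappa\ne0$ and all zeros of $w$ are simple.

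Define $\mu$ by (3.4), and $f$, $p$, $r$, $v$ by (3.3). The function
$4pr=(r+p)^2-(w')^2$ vanishes at the zeros of $w$, so $v$ is analytic. By 3.1
the system (3.2) holds. The functions $w$, $v$ are odd. At $x=0$ one of $p$, $r$
vanishes and the other equals $\kappa$. Solve (3.1) with the following data at
$x=0$:
\begin{align*}
(\phi,\xi,\chi,\eta)&=(1,0,\kappa,0)\qquad\text{if }r(0)=0,\\
(\phi,\xi,\chi,\eta)&=(0,1,0,\kappa)\qquad\text{if }p(0)=0.
\end{align*}
By uniqueness for the linear system (3.2), our $w$, $p$, $r$, $v$ are the four
products from 3.1. The solutions $\phi$, $\chi$ are both even in the first case,
and both odd in the second.

We have $r(a)=\kappa\ne0$, so $\eta(a)\ne0$. Then $w(a)=0$ gives $\phi(a)=0$.
Hence $\mu=\mu_n$ for some $n$. By (3.3),
$u=f^2-f'=x^2-1-\kappa+2\phi\chi$. So condition b) of Theorem 1 holds with
$J=\{n\}$, and we may use (2.5) and (2.6). The solution $\exp(-\int_0^xf)$ of
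energy $0$ is positive and even, and its quasi-derivative vanishes at $a$. It is
therefore periodic, and $\lambda_0=0$.

It remains to find the lengths of all the gaps. If $n$ is even, then $\phi$ is
odd and $R_2=1$. If $n$ is odd, then $\phi$ is even and $R_1$ is a polynomial of
degree one. Its root is $\lambda_0$, because $c_1(\lambda_0)=0$ and
$s(\lambda_0-2)\ne0$. In both cases (2.1) and (2.6) give
$$\nu_k=\mu_k+2\qquad\text{for all }k\ge1,\ \ k\not\equiv n\pmod 2 .$$
Now let $k\equiv n\pmod2$ and $k\ne n$, and write $\nu_0=\lambda_0$. The point
$\mu_k+2$ is not a pole of $R_1$ or $R_2$. By (2.6) it equals some $\nu_l$. It
also lies strictly between $\nu_{k-1}$ and $\nu_{k+1}$. Hence $l=k$.

Thus $g_k=2$ for all $k\ne n$. If also $g_n=2$, Theorem 1 would give $u=x^2-1$.
The positive periodic solution would then be $e^{-x^2/2}$, and $w\equiv0$. This
proves a). Finally, $q$ determines $w$ through the positive periodic solution,
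and $w$ determines $\alpha$ and $\beta$. So the formulas of 3.2 apply, and
Theorem 2 is proved.

\sect{4. The isospectral torus}

\punct{4.1. Moving one point of the divisor.}
Let $q=u+h\delta_a$ with arbitrary real $u\in L^2(-a,a)$ and $h\in\R$. Let
$\phi$ be a real Dirichlet eigenfunction with eigenvalue $\mu=\mu_n$. Choose
$(\tau,\rho)\in\cO_n$ with $\tau\ne\mu$. Let $\psi\not\equiv0$ be a real
solution of energy $\tau$ with multiplier $\rho^{-1}$. Put
$$\theta=\langle\phi,\psi\rangle,\qquad t=\theta'/\theta=\phi\psi/\theta .$$

{\sc Lemma.} {\it The function $\theta$ has no zeros. The potential
$\wh q=q-2t'$ has the form $\wh u+h\delta_a$ with $\wh u\in L^2$, and has the
same function $\Delta$ as $q$. Its divisor is obtained from that of $q$ by
replacing the $n$-th point with $(\tau,\rho)$.}

\smallskip

{\sc Proof.} Suppose that $\theta(x_0)=0$. Then $\phi$ and $\psi$ satisfy the
same separated boundary conditions on $[x_0,x_0+2a]$. They have the same number
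of zeros there, by 1.1, but different energies. This contradicts Sturm's
theorem. So $t$ is a periodic Lipschitz function with $t(\pm a)=0$, and
$\wh u=u-2t'\in L^2$.

For a solution $y$ of energy $\lambda\ne\mu,\tau$, put
$$b=\langle\phi,y\rangle/\theta,\qquad Py=y-b\psi .$$
Then $b'=\phi\,Py/\theta$, and so
\begin{equation}
(Py)'=y'-b\psi'-t\,Py .
\tag{4.1}
\end{equation}
The functions $b$ and $t$ are continuous, so $Py$ obeys the gluing rule with the
same $h$. Next,
$$\phi\,(y'-b\psi')-\phi'\,Py=W(\phi,y)-b\,W(\phi,\psi)=(\tau-\lambda)\,b\,\theta .$$
We differentiate (4.1) between the points of the comb, and use this identity and
$t'=(\phi\psi)'/\theta-t^2$:
\begin{align*}
(Py)''&=\Bigl(u-\lambda-\frac{\phi\psi'}{\theta}-t'+t^2\Bigr)Py
+(\tau-\lambda)\,b\psi-t\,(y'-b\psi')\\
&=(u-2t'-\lambda)\,Py .
\end{align*}
So $P$ takes solutions for $q$ to solutions for $\wh q$ of the same energy. It
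is injective: if $Py=0$, then $b$ is constant and $y=b\psi$, so $y=0$. It
commutes with the translation by $2a$. Hence $\Delta$ is preserved.

For $k\ne n$, the map $P$ takes the $k$-th Dirichlet eigenfunction to a function
that vanishes at $\pm a$ and has the same multiplier. Finally,
$$\theta\Bigl[\Bigl(\frac\phi\theta\Bigr)''-(\wh u-\tau)\frac\phi\theta\Bigr]
=(\tau-\mu+t'+t^2)\phi-2t\phi'
=\Bigl(\tau-\mu+\frac{W(\phi,\psi)}\theta\Bigr)\phi=0 .$$
So $\phi/\theta$ is a Dirichlet eigenfunction for $\wh q$, with eigenvalue
$\tau$ and multiplier $\rho$. \hfill$\square$

\punct{4.2. The change of the norm.}
We keep the notation of 4.1.

\smallskip

{\sc Lemma.} {\it The functions $\wh u$ and $u$ have the same mean, and}
\begin{equation}
\|\wh u\|^2=\|u\|^2+4h(\tau-\mu).
\tag{4.2}
\end{equation}

{\sc Proof.} The first statement follows from $\int_{-a}^at'\,dx=0$. Put
$v=\phi\psi$, $v_1=\phi'\psi'$, and $u_0=u-(\mu+\tau)/2$. On $(-a,a)$ we have
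$\theta'=v$ and
\begin{gather*}
v''=2u_0v+2v_1,\qquad v_1'=u_0v'-\tfrac12(\mu-\tau)^2\theta,\\
4vv_1=(v')^2-(\mu-\tau)^2\theta^2 .
\end{gather*}
It follows that the function
$$F=-\frac{v_1}\theta+\frac{vv'}{2\theta^2}-\frac{t^3}3$$
satisfies $F'=(v'/\theta-t^2)^2-u_0t'=(t')^2-u_0t'$. Therefore
$$\|\wh u\|^2-\|u\|^2=4\int_{-a}^a\bigl((t')^2-u_0t'\bigr)\,dx
=4F(a-0)-4F(-a+0).$$
At the ends of the segment, $\phi=0$ and $\theta=-\phi'\psi/(\mu-\tau)$. Thus
$\psi\ne0$ and $F=(\mu-\tau)\psi'/\psi$ there. The function $\psi'/\psi$ is
periodic and jumps by $h$ at $a$. So $F(a-0)-F(-a+0)=h(\tau-\mu)$.
\hfill$\square$

\punct{4.3. Iteration.}
We keep the notation of 4.1 once more. For a solution $z$ of energy
$\lambda_z\ne\mu,\tau$, put
$$b_1=\langle z,\psi\rangle/\theta,\qquad Qz=z-b_1\phi .$$
This is $P$ with the roles of $\phi$ and $\psi$ interchanged. By the computation
of 4.1, the map $Q$ is injective, takes solutions for $q$ to solutions for
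$\wh q$, and satisfies $(Qz)'=z'-b_1\phi'-t\,Qz$. It takes Dirichlet
eigenfunctions to Dirichlet eigenfunctions, because $\phi(\pm a)=0$. Using
(4.1), we find for $\lambda_z\ne\lambda_y$
\begin{align*}
W(Qz,Py)&=W(z,y)-b\,W(z,\psi)-b_1W(\phi,y)+bb_1W(\phi,\psi)\\
&=(\lambda_z-\lambda_y)\bigl(\langle z,y\rangle-bb_1\theta\bigr).
\end{align*}
That is,
\begin{equation}
\langle Qz,Py\rangle=\langle z,y\rangle
-\frac{\langle z,\psi\rangle\langle\phi,y\rangle}{\langle\phi,\psi\rangle}.
\tag{4.3}
\end{equation}

Now take pairs $\phi_i$, $\psi_i$ as in 4.1 for a finite set $I$ of different
gaps, and put $\Theta=\det[\langle\phi_i,\psi_j\rangle]_{i,j\in I}$. Make the
step of 4.1 with one pair $\phi_n$, $\psi_n$. For $i\ne n$, the functions
$Q\phi_i$, $P\psi_i$ form pairs of the same kind for $\wh q$. By (4.3), their
matrix of brackets is the Schur complement of the entry $\theta$ in the original
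matrix. So its determinant is $\Theta/\theta$.

By induction, $\Theta$ has no zeros, and $q-2(\log|\Theta|)''$ is the result of
making the steps of 4.1 one after another for all $i\in I$.

\punct{4.4. Proof of Theorem 3.}
By Korotyaev's theorem there is exactly one potential $q_*$ with the given
$\lambda_0$ and with $\zeta_n=(\gamma_n/2,0)$ for all $n$. The reflection
$x\mapsto-x$ preserves the spectrum and all $\mu_n$, and inverts all $\rho_n$.
So it fixes the coordinates of $q_*$, and $q_*$ is even. Its signed gap lengths
are $\gamma_n$. Theorem 1 now gives a).

By 4.1 and 4.3, the determinant $\Theta_M$ has no zeros, and $q_M$ has the same
function $\Delta$ as $q_*$. The divisor of $q_M$ consists of the chosen points
for $n\le M$ and of the lower ends of the gaps for $n>M$. Thus each
$\zeta_n(q_M)$ is independent of $M$ for $M\ge n$. Also,
$|\zeta_n(q_M)|=\gamma_n/2$ is bounded. Since $\sum n^{-2}<\infty$, Korotyaev's
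theorem shows that $q_M$ converges in $\cH$ to some $q\in\cT$.

The coefficients of (1.1) converge in $L^1$, so $q$ has the same function
$\Delta$. Its coordinates $\zeta_n$ are those of the chosen points, so these
points form its divisor. Conversely, the coordinates of any element of $\cT$ lie
on the circles $|\zeta_n|=\gamma_n/2$. They correspond to exactly one choice of
the points, and they determine the potential.

\punct{4.5. Proof of Theorem 4.}
For $q\in\cT$ put $\Lambda_M=\sum_{n\le M}(\mu_n-\lambda_n^-)$, and let
$\Lambda\le\infty$ be the limit of this nondecreasing sequence.

Let $q=u+h\delta_a$ with $u\in L^2$ and $h\ge0$. Using 4.1, move the first $M$
points of the divisor to the lower ends of their gaps. We obtain potentials
$u^{(M)}+h\delta_a$, and by (4.2)
$$\|u^{(M)}\|^2=\|u\|^2-4h\Lambda_M\le\|u\|^2 .$$
As in 4.4, these potentials converge to $q_*$ in $\cH$. Hence $u^{(M)}$
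converges weakly in $L^2$, and its limit is the distribution
$u_*+(2\omega a-h)\delta_a$. This forces $h=2\omega a$. The norm is weakly lower
semicontinuous, so
\begin{equation}
\|u_*\|^2+8\omega a\,\Lambda\le\|u\|^2 .
\tag{4.4}
\end{equation}
In particular, $\Lambda<\infty$.

Conversely, let $\Lambda<\infty$. Take the potentials
$q_M=u_M+2\omega a\,\delta_a$ of Theorem 3 that converge to $q$. By (4.2),
$\|u_M\|^2=\|u_*\|^2+8\omega a\,\Lambda_M$, which is bounded. Hence
$u=q-2\omega a\,\delta_a$ lies in $L^2$ and is the weak limit of $u_M$. So it
has the same mean as $u_*$, and
$$\|u\|^2\le\|u_*\|^2+8\omega a\,\Lambda .$$
Together with (4.4), this gives (1.13). It also gives $\|u_M\|\to\|u\|$, so the
convergence $u_M\to u$ is strong.

\punct{4.6. Proof of Corollary 2.}
Let $h\ge0$; for $h\le0$ use the mirror version. Theorem 4 gives $h=2\omega a$.

If $u$ is even, each term of the convergent series $\Lambda$ equals $0$ or
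$\gamma_n$. Hence $\mu_n=\lambda_n^-$ and $g_n=2\omega$ for large $n$, and
Theorem 1 applies.

If all gaps have length $2\omega$, then $u_*=\omega^2x^2+{\rm const}$. The
functions $u$ and $u_*$ have the same mean, so (1.13) becomes
$$\|u-\bar u\|^2=\omega^4\int_{-a}^a\Bigl(x^2-\frac{a^2}3\Bigr)^2dx
+8\omega a\,\Lambda=\frac8{45}\,\omega^4a^5+8\omega a\,\Lambda .$$
Here $\Lambda\ge0$, and $\Lambda=0$ only for $q=q_*$.

\end{document}
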